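\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Cahn-Hilliard as a kinetic scaling limit]{The degenerate Cahn-Hilliard equation as the scaling limit of a Vlasov-BGK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
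We derive the local degenerate Cahn-Hilliard equation from a Vlasov-BGK equation in a single limit. The mean free path may be as large as the range of the interaction, and even larger by a power. In particular, the Cahn-Hilliard equation is the parabolic scaling limit of one fixed kinetic equation with a fixed pair potential. The result is global in time and holds in every dimension, for large data which may contain vacuum. The main obstacle is that the entropy identity of the limit equation has no kinetic counterpart. For Bessel or Wendland kernels of high order, we recover its dissipation up to a small power, by showing that little mass can rest at unstable points of the force. A hole-filling argument then removes the loss.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the kinetic equation
\begin{equation}\label{eq:V}
\eps^2\p_t f+\eps\,\xi\cdot\nabla_x f+\eps F\cdot\nabla_\xi f=\rho M-f,\qquad \rho=\int_{\R^d}f\diff\xi,
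\end{equation}
where $x\in\Td=\R^d/\mathbb Z^d$, $M(\xi)=(2\pi)^{-d/2}e^{-|\xi|^2/2}$, and the force is
\begin{equation}\label{eq:F}
F=\nabla\Delta q-\nabla\omega_\eta\ast\omega_\eta\ast U'(q),\qquad r=\omega_\eta\ast\rho,\quad q=\omega_\eta\ast r .
\end{equation}
It is a mollified form of the model of phase transition proposed by Takata and Noguchi \cite{TN}. The parameter $\eps$ is the mean free path, $\eta$ is the range of the interaction, and $\omega_\eta=\eta^{-d}\omega(\cdot/\eta)$. The bulk potential $U\in C^2(\R)$ has a bounded second derivative and need not be convex. Formally, $f\to\rho M$ as $\eps,\eta\to0$, and $\rho$ solves the degenerate Cahn-Hilliard equation
\begin{equation}\label{eq:CH}
\p_t\rho-\Delta\rho+\DIV\big(\rho\nabla(\Delta\rho-U'(\rho))\big)=0 .
\end{equation}

The known rigorous derivation, on $\R^d$ and for $U=0$, has two steps. Elbar, Mason, Perthame and Skrzeczkowski \cite{EMPS} let $\eps\to0$ with the mollifier fixed. Elbar, Perthame and Skrzeczkowski \cite{EPS} then let $\eta\to0$ in the resulting parabolic equation. Thus the mean free path is infinitely smaller than the range of the force.

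The most natural case is instead $\eps=\eta$. For $U=0$, equation \eqref{eq:CH} is invariant under $\rho\mapsto\eps^2\rho(t/\eps^2,x/\eps)$. When the same change of scale is applied to
\begin{equation}\label{eq:fixed}
\p_t f+\xi\cdot\nabla_xf-(\nabla W\ast\rho)\cdot\nabla_\xi f=\rho M-f,\qquad W=-\Delta\,\omega\ast\omega,
\end{equation}
which contains no parameter, the outcome is \eqref{eq:V} with $\eps=\eta$. So this is the case which decides whether \eqref{eq:CH} describes the large scales of a given kinetic model.

To pass to the limit in the capillary stress, one needs $\nabla r$ to converge strongly in $L^2$. In \cite{EPS} this follows from the entropy $\int\rho\log\rho$, whose dissipation contains $\|\Delta r\|_{L^2}^2$. Equation \eqref{eq:V} only dissipates the free energy, which bounds $\nabla r$ but gives no compactness. One may test the equation for the flux with $\nabla\log\rho$ mollified at a scale $\delta$. The inertial terms then require $\delta\gtrsim\eps$, while the commutator with the force requires $\delta^2|\nabla F|\ll1$. These conditions are incompatible for $\eps=\eta$. Nor is the balance of forces enough, since a lattice of point masses satisfies $\rho F=0$ although $\Delta r\neq0$. We have to use the dynamics below the scale $\eta$, and we do so for the following kernels. We write $\jb{x}=(1+|x|^2)^{1/2}$.

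\begin{Ass}\label{ass}
The kernel $\omega:\R^d\to[0,\infty)$ is even and has integral $1$. Its Fourier transform is smooth and, for some integer $s$ and all multi-indices $\alpha$,
\[
\widehat\omega(k)\ge c\,\jb{k}^{-s},\qquad |\p^\alpha\widehat\omega(k)|\le C_\alpha\jb{k}^{-s},\qquad c>0.
\]
\end{Ass}

Bessel kernels and the compactly supported kernels of Wendland are examples, see Section~\ref{sec:ker}. The initial datum $f^0\ge0$ may depend on $\eps$ and $\eta$. We only ask that, for a fixed $C_0$,
\begin{equation}\label{eq:data}
\begin{gathered}
C_0^{-1}\le\iint f^0\le C_0,\qquad \|\jb{\xi}^df^0\|_{L^2}\le C_0\,\eta^{-C_0},\\
\iint f^0\log\frac{f^0}{M}+\|\nabla\omega_\eta\ast\rho^0\|_{L^2}^2\le C_0 .
\end{gathered}
\end{equation}
The free energies of \eqref{eq:V} and \eqref{eq:CH} are
\[
\mathcal F[f]=\iint f\log\frac fM+\int\Big(\frac{|\nabla r|^2}2+U(q)\Big),\quad
\mathcal E[\rho]=\int\Big(\rho\log\rho+\frac{|\nabla\rho|^2}2+U(\rho)\Big).
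\]
A \emph{weak solution} of \eqref{eq:CH} is a nonnegative $\rho\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ such that $\p_t\rho+\DIV j=0$, where $j\in L^1$ and, for all $u\in C_c^\infty((0,T)\times\Td;\R^d)$,
\begin{equation}\label{eq:weak}
\iint j\cdot u=\iint\Big(\rho\DIV u-\Delta\rho\,\DIV(\rho u)-\rho u\cdot\nabla U'(\rho)\Big).
\end{equation}

\begin{thm}\label{thm:main}
For every $d\ge1$ there are $\sigma>0$ and $s_0$, depending only on $d$, with the following property. Let Assumption \ref{ass} hold with $s\ge s_0$, let $T>0$, and let
\[
\eta_n\to0,\qquad 0<\eps_n\le\eta_n^{1-\sigma}.
\]
Let $f_n$ be the corresponding solutions of \eqref{eq:V}--\eqref{eq:F}, with data satisfying \eqref{eq:data}. Then, along a subsequence,
\begin{align*}
r_n&\to\rho &&\text{in }C([0,T];L^2(\Td))\cap L^2(0,T;H^1(\Td)),\\
f_n&\rightharpoonup\rho M&&\text{in }L^1((0,T)\times\Td\times\R^d),
\end{align*}
where $\rho$ is a weak solution of \eqref{eq:CH} such that, for all $t\in[0,T]$,
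\begin{equation}\label{eq:EI}
\mathcal E[\rho(t)]+\int_0^t\!\int_{\Td}\frac{|j|^2}\rho\le\limsup_{n\to\infty}\mathcal F[f^0_n].
\end{equation}
If in addition $\eps_n\ge\eta_n^{d+3}$, then $f_n$ converges strongly in $L^1$.
\end{thm}

The case $\eps=\eta$, $U=0$, $f^0=\rho^0M$ is the scaling limit described above.

\begin{cor}
Let $\omega$ be as in Theorem \ref{thm:main} and let $0\le\rho^0\in H^1(\Td)$. Let $\widetilde f_\eps$ solve \eqref{eq:fixed} with the periodic datum $\eps^{-2}\rho^0(\eps x)M(\xi)$. Every sequence $\eps\to0$ has a subsequence along which
\[
\eps^2\widetilde f_\eps(t/\eps^2,x/\eps,\xi)\to\rho(t,x)M(\xi)\quad\text{in }L^1((0,T)\times\Td\times\R^d),
\]
where $\rho$ is a weak solution of $\p_t\rho-\Delta\rho+\DIV(\rho\nabla\Delta\rho)=0$ with datum $\rho^0$.
\end{cor}

The core of the proof is the estimate
\begin{equation}\label{eq:keyintro}
\|\Delta r\|_{L^2((0,T)\times\Td)}\le C\,\eta^{-c_d/s}\,(1+\eps/\eta),
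\end{equation}
which holds without any relation between $\eps$ and $\eta$. Where the force is strong, the commutator mentioned above has the wrong sign only at points where $\nabla F$ has a positive eigenvalue. As in Earnshaw's theorem, particles cannot rest there. By Liouville's theorem nearly all of them are accelerated, and the dissipation sees this. A rapidly oscillating field could still trap them, as in a Paul trap. We therefore split off the oscillating part of $F$ and control it by the local flux. Assumption \ref{ass} is needed for this splitting. The bound \eqref{eq:keyintro} is not uniform, and in a second step we show that it improves as one moves to larger scales.

Some questions are left open. We do not treat Gaussian or other $C^\infty$ kernels, nor the singular van der Waals potential of \cite{TN}. Our $\sigma$ is small, and we do not know whether some restriction on $\eps/\eta$ is necessary.

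We end with related work. Diffusion limits with a fixed self-consistent interaction go back to the Vlasov-Poisson-Fokker-Planck system \cite{PS,EM}; see \cite{CJ} for Riesz interactions. At the fluid level, the high-friction limit from Euler-Korteweg to Cahn-Hilliard is proved in \cite{LT,GT} as long as the limit is smooth and positive. Weak solutions are reached in \cite{EGSS} from a nonlocal Euler-Korteweg system, along a diagonal sequence $\eps=\eps(\eta)$. Nonlocal-to-local limits without inertia are studied in \cite{LMG} for the porous medium equation, in \cite{ES} for the model of Giacomin and Lebowitz \cite{GL}, and in \cite{EF} in connection with particle methods. Bessel kernels are also used in \cite{EF}. For constant mobility, the Cahn-Hilliard equation was obtained from a stochastic lattice model in \cite{BLO}.

Several of our tools are classical. The entropy estimate for degenerate fourth order equations is due to \cite{BF,EG}, and $\nabla\log\rho$ is used as a multiplier for capillary fluids in \cite{BDL}. The force is split by a moving least squares fit \cite{LS}. The second step combines a decomposition in the style of \cite{CET} with the hole-filling device of \cite{Wid}.

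Section \ref{sec:ker} discusses the kernels, and Section \ref{sec:unif} collects the consequences of the free energy inequality. We prove \eqref{eq:keyintro} in Section \ref{sec:key} and Theorem \ref{thm:main} in Section \ref{sec:proof}. Appendix \ref{app} contains a rough $L^2$ bound on $f$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $d,\omega,U,T,C_0$ but not on $\eps,\eta$. Constants $c_d,C_d$ depend only on $d$. We always take $\eps\le1$ and $\eta$ small.

\section{Kernels satisfying Assumption \ref{ass}}\label{sec:ker}

The Bessel kernel, given by $\widehat\omega(k)=\jb{k}^{-s}$, is positive and satisfies Assumption \ref{ass}. In this case $\widehat W=\jb{k}^{2-2s}(1-\jb{k}^{-2})$, so $W$ is a repulsive kernel minus an average of it, as in \cite{EMPS}. There are also compactly supported examples.

\begin{lem}
Let $\omega\ge0$ be even, compactly supported and of integral $1$. If $c\jb{k}^{-s}\le\widehat\omega\le C\jb{k}^{-s}$, then Assumption \ref{ass} holds.
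\end{lem}
\begin{proof}
The function $x^\alpha\omega$ is the product of $\omega$ and a test function. So $\p^\alpha\widehat\omega$ is the convolution of $\widehat\omega$ and a Schwartz function.
\end{proof}

By \cite{Wen}, the Wendland kernel of class $C^{2m}$, $m\geq1$, satisfies this two-sided bound with $s=d+2m+1$. We use the assumption through the next lemma.

\begin{lem}\label{lem:ker}
Let Assumption \ref{ass} hold with $s\ge d+2$.
\begin{enumerate}[label=(\alph*)]
\item The derivatives of $\omega$ up to order $s-d-1$, and those of $\omega\ast\omega$ up to order $2s-d-1$, are $O(\jb{x}^{-N})$ for every $N$.
\item If $\Psi\in C_c^\infty(B_L)$ and $L\ge1$, then $\Psi=\omega\ast\widetilde\Psi$ for a Schwartz function with $\|\jb{x}^d\widetilde\Psi\|_{L^2}\lesssim L^d\|\Psi\|_{H^s}$.
\item If $0\le\rho\in L^1(\Td)$ and $r=\omega_\eta\ast\rho$, then
\[
\|\omega_\eta\ast(\rho u)-ru\|_{H^1}\lesssim\eta\,\|u\|_{C^2}\|r\|_{H^1}.
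\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows by Fourier inversion. Part (b) follows from Plancherel's theorem, since $|\p^\alpha(1/\widehat\omega)|\lesssim\jb{k}^s$.

For (c), write $u(y)-u(x)=\nabla u(x)(y-x)+Q(x,y)$. The linear term contributes $-\nabla u\,(z\omega_\eta)\ast\rho$, and $\|(z\omega_\eta)\ast\rho\|_{H^1}\lesssim\eta\|r\|_{H^1}$ because $|\nabla\widehat\omega|\lesssim\widehat\omega$. The contribution of $Q$ and its gradient are bounded pointwise by $C\eta\|u\|_{C^2}K_\eta\ast\rho$, where $K=\jb{x}^{-d-1}$. We conclude by the domination argument of \cite{EPS}: as $K\lesssim K\ast\omega$ and $\rho\ge0$, we have $K_\eta\ast\rho\lesssim K_\eta\ast r$.
\end{proof}

\section{Uniform estimates for \eqref{eq:V}}\label{sec:unif}

For fixed $\eps,\eta$ and large $s$, the map $\rho\mapsto F\in C^2$ is Lipschitz for the bounded Lipschitz distance. The usual fixed point argument along characteristics gives a unique global solution $f\ge0$. We put
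\[
J=\int\xi f\diff\xi,\quad j=\frac J\eps,\quad \Pi=\int\xi\otimes\xi\,(f-\rho M)\diff\xi,\quad H=\int f\log\frac f{\rho M}\diff\xi .
\]
The first two moments of \eqref{eq:V} are
\begin{equation}\label{eq:mom}
\p_t\rho+\DIV j=0,\qquad \eps^2\p_tj+j+\nabla\rho+\DIV\Pi=\rho F .
\end{equation}

\begin{proposition}\label{prop:unif}
Under \eqref{eq:data}, the following bounds hold:
\begin{enumerate}[label=(\Alph*)]
\item $\|r(t)\|_{H^1}+\|\rho\log\rho\,(t)\|_{L^1}+\|H(t)\|_{L^1}\lesssim1$ for all $t\ge0$,
\item $\int_0^\infty\!\int_{\Td}H\lesssim\eps^2$,
\item $|J|^2\le2\rho H$ and $|\Pi|\lesssim\sqrt{\rho H}+H$,
\item $\int_0^T\!\int|j|^2/\rho\lesssim1$ and $\int_0^T\big(\|\Pi\|_{L^1}+\|f-\rho M\|_{L^1}\big)\lesssim\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
The force is minus the gradient of the first variation of the potential energy. As in \cite{EMPS}, multiplication by $\log(f/M)$ gives
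\begin{equation}\label{eq:H}
\mathcal F[f(t)]+\frac1{\eps^2}\int_0^t\!\int\mathcal D\le\mathcal F[f^0],\qquad \mathcal D=\int(f-\rho M)\log\frac f{\rho M}\diff\xi\ \ge H .
\end{equation}
By conservation of mass and Nash's inequality, $\int|U(q)|\le\frac14\|\nabla r\|_{L^2}^2+C$. Since $\int f\log(f/M)\diff\xi=H+\rho\log\rho$, we get (A) and (B).

For (C), apply the entropy inequality $\int\psi f\diff\xi\le H+\rho\log\int e^\psi M\diff\xi$ to $\psi=a\cdot\xi$, and to $\psi=a(\xi_l\xi_m-\delta_{lm})$ with $|a|\le\frac14$. Then optimize in $a$. Finally, (D) follows from (B), (C) and the Csisz\'ar-Kullback inequality.
\end{proof}

The field $V=\omega_\eta\ast\nabla U'(q)$ is bounded in $L^\infty(0,T;L^2)$. By Lemma \ref{lem:ker}(c),
\begin{equation}\label{eq:force}
\int\rho F\cdot u=-\int\Delta r\,\DIV(ru)-\int ru\cdot V+O\big(\eta\|u\|_{C^2}(1+\|\Delta r\|_{L^2})\big).
\end{equation}
We also record the identity
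\begin{equation}\label{eq:stress}
\int\Delta w\,\DIV(wu)=-\int\Big(\nabla u:\nabla w\otimes\nabla w+\frac{|\nabla w|^2}2\DIV u+w\nabla w\cdot\nabla\DIV u\Big).
\end{equation}
The next bound is proved in Appendix \ref{app}. The value of its exponent plays no role.

\begin{lem}\label{lem:L2}
If $\eps\ge\eta^{d+3}$, then $\sup_{t\le T}\|f(t)\|_{L^2}+\|\rho\|_{L^2(0,T;H^{1/4})}\le\eta^{-C}$.
\end{lem}

\section{A kinetic substitute for the entropy estimate}\label{sec:key}

\begin{proposition}\label{prop:key}
There is $c_d$ such that, if $s$ is large enough in terms of $d$,
\[
\|\Delta r\|_{L^2((0,T)\times\Td)}\lesssim\eta^{-c_d/s}(1+\eps/\eta).
\]
If $\eps\ge\eta^{d+3}$, then also $\|\rho-r\|_{L^1((0,T)\times\Td)}\lesssim\eta^{-c_d/s}(\eps+\eta)$.
\end{proposition}

\subsection{Microscopic variables}
In this section only, we replace $f$ by $\eta^{-2}f(\eps\eta t,\eta x,\xi)$ and keep the same letters. Functions of $x$ are regarded as $\eta^{-1}$-periodic on $\R^d$. With $\nu=\eta/\eps$, $r=\omega\ast\rho$ and $q=\omega\ast r$, we have
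\begin{gather}
\p_tf+\xi\cdot\nabla_xf+F\cdot\nabla_\xi f=\nu(\rho M-f),\quad F=\nabla\Delta q-\nabla\omega\ast\omega\ast U'(\eta^2q),\notag\\
\p_t\rho+\DIV J=0,\qquad \p_tJ+\nu J+\nabla\rho+\DIV\Pi=\rho F .\label{eq:micro}
\end{gather}
The values of $\Delta r$ and the bounds (C) are unchanged. The final time is $T'=T/(\eps\eta)$, and $\fint$ denotes the mean over $(0,T')$ and one period in $x$. By (A) and (B),
\begin{equation}\label{eq:means}
\begin{gathered}
\text{the spatial means of }\rho,\ H,\ |\nabla r|^2\text{ are }O(\eta^{-2})\text{ at all times,}\\
\fint H\lesssim\nu^{-2}.
\end{gathered}
\end{equation}
The last bound remains true if the time integral is extended beyond $T'$.

We introduce the parameters
\begin{gather*}
\Lambda=\log(1/\eta),\qquad L=\eta^{-(d+2)/s},\qquad A=L^{c_1},\\
\bar\nu=\min\{\max\{1,\nu\},L^s\},\qquad \gamma=A^{-24},\qquad\delta_0=A^{-32}/\bar\nu .
\end{gather*}
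The exponent $c_1\ge5d$ depends only on $d$ and is fixed in Lemma \ref{lem:split}. Since $\eta$ is small, every constant and every fixed power of $\Lambda$ is smaller than $L$. The mass in one period is $O(L^s)$, hence $\|F\|_{L^\infty}\lesssim L^s$. A quantity is called \emph{negligible} if it is $O(\eta^N)$ for all $N$.

\subsection{Reduction to a commutator}
Fix a large number $N_0$ and let $\eta^{N_0}\le\delta\le\delta_0$. Let $\theta$ be the centered Gaussian with covariance $\delta^2\,\mathrm{Id}$. We write $w_\delta=\theta\ast w$ and set
\[
\widetilde\theta(z)=(1+|z/\delta|^2)\,\theta(z),\qquad b=L^{-2s},\qquad \varrho=\rho_\delta+b,\qquad p=\nabla\log\varrho .
\]
The region $|z|>\delta\Lambda$ gives a negligible contribution to $\widetilde\theta\ast\rho$. Therefore
\begin{equation}\label{eq:p}
|p|\lesssim\Lambda/\delta .
\end{equation}
Fix a smooth radial $\phi$ with $\mathbf 1_{B_1}\le\phi\le\mathbf 1_{B_2}$. Note that $|\nabla\phi|^2\lesssim\phi$. We put $\theta^\sharp(z)=\theta(z)\,\phi(z/(\delta\Lambda))$ and, for a vector field $Z$,
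\[
\mathfrak c[Z](t,x)=p(t,x)\cdot\int\theta^\sharp(x-y)\,\rho(t,y)\,\big(Z(y)-Z(x)\big)\diff y .
\]

\begin{lem}\label{lem:red}
We have
\[
\frac12\fint\big(|\Delta r|^2+\varrho|p|^2\big)\le\fint\mathfrak c[F]+C\Lambda\big(1+(\nu\delta)^{-2}\big).
\]
\end{lem}
\begin{proof}
Convolve the second equation of \eqref{eq:micro} with $\theta$ and multiply by $p$. Up to a negligible term,
\[
\varrho|p|^2-\nabla\rho_\delta\cdot F=\mathfrak c[F]-b\,p\cdot F-p\cdot\big(\p_tJ_\delta+\nu J_\delta+\DIV\Pi_\delta\big).
\]
By \eqref{eq:means},
\[
-\fint\nabla\rho_\delta\cdot F=\fint\Delta r\,\Delta r_\delta+\eta^2\fint U''(\eta^2q)\nabla q\cdot\nabla q_\delta\ge\fint\Delta r\,\Delta r_\delta-C .
\]
We have $\widehat\theta\ge0$, and $\widehat\theta\ge\frac12$ for $|k|\le1/\delta$. By Lemma \ref{lem:ker}(a), the higher frequencies contribute $O(\delta^{2(s-d-3)}L^{2s})=O(1)$ to $\fint|\Delta r|^2$. Thus $\fint\Delta r\,\Delta r_\delta\ge\frac12\fint|\Delta r|^2-C$.

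Next, (C) and the Cauchy-Schwarz inequality give
\[
|J_\delta|^2+\delta^2|\DIV J_\delta|^2\lesssim\varrho\ \widetilde\theta\ast H,\qquad
\delta\,|\DIV\Pi_\delta|\lesssim(\varrho\ \widetilde\theta\ast H)^{1/2}+\widetilde\theta\ast H .
\]
Using \eqref{eq:p} and $b|F|^2\lesssim1$, we obtain
\[
|b\,p\cdot F|+|p\cdot(\nu J_\delta+\DIV\Pi_\delta)|\le\tfrac12\varrho|p|^2+C+C(\nu^2+\Lambda\delta^{-2})\,\widetilde\theta\ast H .
\]
Finally, $\p_tp=-\nabla(\DIV J_\delta/\varrho)$. Integration by parts gives
\[
-\fint p\cdot\p_tJ_\delta\le\fint\frac{|\DIV J_\delta|^2}{\varrho}+\frac{C\Lambda}{\delta\eta^2T'}\lesssim\frac1{(\nu\delta)^2}+\frac\Lambda{\nu\delta}.
\]
We add these estimates and use \eqref{eq:means}.
\end{proof}

\subsection{Splitting of the force}
We estimate the commutator near an arbitrary point $x_0$, which we take as the origin. The relevant functions of time are
\begin{gather*}
R=1+\int\phi(x/L)\,\rho\diff x,\qquad h=\int\jb{x/L}^{-2d}H\diff x,\qquad v=\sqrt{h/R},\\
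g^2=1+\int\jb{x}^{-2d}|\Delta r|^2\diff x,\qquad I=1+\int_{B_4}\varrho|p|^2\diff x .
\end{gather*}
Here $R\lesssim L^s$ is the local mass, and $v$ bounds the local mean velocity. Every unit cube carries a mass $O(L^s)$. Hence, by (C), a weight $0\le K\lesssim\jb{x}^{-s-2d}$ satisfies
\begin{equation}\label{eq:loc}
\int K\rho\lesssim R,\qquad\int K|J|\lesssim Rv,\qquad\int K|\Pi|\lesssim R(v+v^2).
\end{equation}
Put $n=2s-d-6$. From Lemma \ref{lem:ker}(a), the continuity equation and $|\nabla\phi|^2\lesssim\phi$, we get
\begin{equation}\label{eq:Floc}
\|F\|_{C^{n+1}(B_4)}\lesssim R,\qquad\|\p_tF\|_{C^{n+1}(B_4)}\lesssim Rv,\qquad|\dot R|\lesssim Rv .
\end{equation}
In the rest of this section, $\|\cdot\|$ is the norm of $C^2(B_{4/L})$.

\begin{lem}\label{lem:split}
The exponent $c_1=c_1(d)$ can be chosen so that the following holds. Let $\cI$ be a time interval with $\int_\cI v\le L^{-5d}$. Then $R$ varies at most by a factor $2$ on $\cI$. Moreover, on $\cI\times B_{4/L}$ we can write
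\[
F=\p_tG+E+S,
\]
where $S$ is a gradient and, for some number $\Omega>0$ and all times in $\cI$,
\begin{gather}
\|G\|\le Av,\qquad\|E\|\le A\Big(\min\big\{1,\sqrt{I/R}\big\}+(1+\nu)v+v^2\Big),\label{eq:GE}\\
\|S\|\le A\Omega^2,\qquad\|\p_tS\|\le A\Omega^2v,\label{eq:S}\\
\Omega^2\le2R,\qquad R\,\Omega^2\le Ag^2.\label{eq:Om}
\end{gather}
\end{lem}
\begin{proof}
The symbol $L^*$ stands for powers of $L$ whose exponents depend only on $d$. About $\delta$ we only use that $\delta\le L^{-2}$, so $c_1$ can be chosen at the end. The claim on $R$ follows from \eqref{eq:Floc}.

\underline{Step 1: the scale at which the mass is spread out.} Choose a constant $\ell_0\in(0,\frac14)$ with the following property: for each polynomial field $P$ of degree at most $n$, there is $y\in\overline B_1$ such that $|P|\ge\frac12\sup_{B_1}|P|$ on $B_{2\ell_0}(y)$. For $\ell\in[1/L,\ell_0]$ let
\[
m(t,\ell)=\frac1{R(t)}\,\min_{|y|\le1}\int\phi\Big(\frac{x-y}\ell\Big)\rho(t,x)\diff x,\qquad\mu=L^{-3d}.
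\]
By \eqref{eq:loc} and \eqref{eq:Floc}, $|\p_tm|\lesssim Lv$. So $m(\cdot,\ell)$ oscillates by at most $\mu/2$ on $\cI$.

Fix $t_*\in\cI$. Let $\ell$ be the smallest number in $[1/L,\ell_0]$ with $m(t_*,\ell)\ge\mu$. If there is none, let $\ell=\ell_0$. We define
\[
\Omega^2=R(t_*)\,\ell^{2s}.
\]

\underline{Step 2: proof of \eqref{eq:Om}.} It is enough to show that $R\ell^s\le L^*g$ on $\cI$. This is clear if $\ell=1/L$, because $R\lesssim L^s$ and $g\ge1$. Otherwise $m(t_*,\ell)\le\mu$ by continuity in $\ell$, and thus $m(t,\ell)\le2\mu$ for all $t\in\cI$. Let $y$ realize the minimum at time $t$. The function
\[
\Big(\frac\ell{3L}\Big)^d\phi\Big(\frac{x-y}{3L}\Big)-\phi\Big(\frac{x-y}\ell\Big)
\]
is radial about $y$ and has integral zero. It therefore equals $\Delta\Psi$ for some $\Psi\in C_c^\infty(B_{7L})$, and $\|\Psi\|_{H^s}\lesssim L^2\ell^{-s}$ by Poincar\'e's inequality. Since $(\ell/3L)^d\ge3\mu$, Lemma \ref{lem:ker}(b) gives
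\[
3\mu(R-1)-2\mu R\le\int\rho\,\Delta\Psi=\int\Delta r\,\widetilde\Psi\lesssim L^{d+2}\ell^{-s}g,
\]
which is the required bound.

\underline{Step 3: a least squares fit.} If no admissible $\ell$ was found in Step 1, we take $G=E=0$ and $S=F$. Then $R\lesssim\Omega^2$, and \eqref{eq:S} follows from \eqref{eq:Floc}. So we may assume that $m(t,\ell)\ge\mu/2$ on $\cI$.

Let $\lambda=\ell/\ell_0\in[4/L,1]$ and $\psi=\phi(\cdot/2\lambda)$. Let $\mathcal P$ be the space of gradient fields which are polynomials of degree at most $n$. Take a fixed basis of $\mathcal P$ and compose it with $x\mapsto x/\lambda$ to get a basis $(e_\alpha)$. By the choice of $\ell_0$,
\[
\int\rho\psi|P|^2\ge\frac{\mu R}8\,\sup_{B_\lambda}|P|^2\qquad\text{for all }P\in\mathcal P .
\]
Hence the matrix $\mathbb M_{\alpha\beta}(t)=\int\rho\psi\,e_\alpha\cdot e_\beta$ satisfies $|\mathbb M^{-1}|\le L^*/R$. Also $|\dot{\mathbb M}|\le L^*Rv$ by \eqref{eq:loc}. For a vector distribution $Z$ define
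\[
\cL Z=\sum_{\alpha,\beta}e_\alpha\,(\mathbb M^{-1})_{\alpha\beta}\int Z\cdot\psi e_\beta ,
\]
so that $\cL(\rho P)=P$ for $P\in\mathcal P$. By \eqref{eq:micro}, we have $F=\p_tG+E+S$ with
\[
G=\cL J,\qquad E=\cL(\nabla\rho+\DIV\Pi+\nu J)-\dot\cL J,\qquad S=F-\cL(\rho F).
\]

\underline{Step 4: proof of \eqref{eq:S}.} Let $\widetilde F$ be $F$ minus its Taylor polynomial of degree $n$ at the origin. This polynomial belongs to $\mathcal P$, so $S=\widetilde F-\cL(\rho\widetilde F)$. By \eqref{eq:Floc},
\[
\|\widetilde F\|_{C^2(B_{4\lambda})}\lesssim R\lambda^{n-1}\lesssim L^{d+7}\Omega^2,\qquad\|\p_t\widetilde F\|_{C^2(B_{4\lambda})}\lesssim L^{d+7}\Omega^2v .
\]
With \eqref{eq:loc} and the continuity equation, this gives $\|S\|\le L^*\Omega^2$ and $\|\p_tS\|\le L^*\Omega^2v$.

\underline{Step 5: proof of \eqref{eq:GE}.} The bounds \eqref{eq:loc} give $\|G\|\le L^*v$, $\|\cL\nabla\rho\|\le L^*$ and
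\[
\|E-\cL\nabla\rho\|\le L^*\big((1+\nu)v+v^2\big).
\]
It remains to prove that $|\int\nabla\rho\cdot\zeta|\lesssim\sqrt{RI}$ for $\zeta=\psi e_\beta$. Let $D=\delta^2\Delta/2$ and $\widetilde\zeta=\sum_{l=0}^s(-D)^l\zeta/l!$. This field is $O(1)$ and is supported in $\overline B_4$. Moreover,
\[
\theta\ast\widetilde\zeta-\zeta=\frac{(-1)^s}{s!}\int_0^1a^se^{aD}D^{s+1}\zeta\diff a .
\]
The gradient of the right-hand side is at most $CL(\delta L)^{2s+2}\jb{x}^{-s-2d}$. Therefore
\[
\Big|\int\nabla\rho\cdot\zeta\Big|\lesssim\int_{B_4}|\nabla\rho_\delta|+RL^{-s}\lesssim\sqrt{RI}.\qedhere
\]
\end{proof}

\subsection{The mass near unstable points}
Let $\Gamma(t,x)$ be the largest eigenvalue of the symmetric matrix $\nabla S(t,x)$, and let
\[
\cU_t=\big\{y\in B_{2/L}:\ \Gamma(t,y)\ge A^{-4}\Omega^2\big\}.
\]

\begin{lem}\label{lem:unst}
In the setting of Lemma \ref{lem:split}, assume that $\Omega\ge A^{27}\bar\nu$, and put $\tau=A^3/\Omega$. If $t\le T'$, $[t,t+\tau]\subset\cI$ and $\tau\int_t^{t+\tau}v^2\le\gamma^2$, then
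\[
\int_{\cU_t}\rho(t,y)\diff y\le A^{-5}R(t).
\]
\end{lem}
\begin{proof}
Since $\Omega^2\lesssim L^s$, the hypothesis forces $\bar\nu<L^s$. Hence $\nu\le\bar\nu$ and $\eps\ge\eta^{d+3}$, so that Lemma \ref{lem:L2} applies. We also have $\bar\nu\tau\le\gamma$ and $\int_t^{t+\tau}v\le\gamma$.

Consider the characteristics $\ddot X=F(\cdot,X)$ which start at time $t$ from $(y,\xi)\in\cU_t\times\R^d$. We call one of them \emph{slow} if
\[
\tau\int_t^{t+\tau}|\dot X|^2\le a^2,\qquad a=A^{-21},
\]
and \emph{fast} otherwise. A slow characteristic stays in $\overline B_a(y)\subset B_{3/L}$.

\underline{Fast characteristics.} Stop a fast characteristic when $\tau\int|\dot X|^2$ reaches $a^2$. Until then it stays in $B_1$. By Duhamel's formula, $f$ decreases along it at most by the factor $e^{-\nu\tau}\ge e^{-1}$, and the flow preserves the Lebesgue measure. Since $\int|\xi|^2f\diff\xi\lesssim\rho+H$, the mass of the fast characteristics at time $t$ is at most
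\[
\frac{e\tau}{a^2}\int_t^{t+\tau}\!\!\int_{B_1}\!\int_{\R^d}|\xi|^2f\lesssim\frac{R\,(\tau^2+\gamma^2)}{a^2}\lesssim A^{-6}R .
\]

\underline{Slow characteristics.} Let $X,X'$ be slow and start from the same point $y$. Put
\[
z=X-X',\qquad w=\dot z-G(X)+G(X'),\qquad Y=(z,\tau w).
\]
The term $\p_tG$ cancels in the equation for $w$, which reads
\[
\dot w=(S+E)(X)-(S+E)(X')-\nabla G(X)\dot X+\nabla G(X')\dot X' .
\]
By \eqref{eq:S}, $\nabla S$ differs from $\nabla S(t,y)$ by $O(A\Omega^2(a+\gamma))$ on $[t,t+\tau]\times\overline B_a(y)$. Together with \eqref{eq:GE}, this yields
\[
\big|\dot Y-\tau^{-1}\mathbb KY\big|\le\varpi\,|Y|,\qquad\mathbb K=\begin{pmatrix}0&\mathrm{Id}\\ \tau^2\nabla S(t,y)&0\end{pmatrix},
\]
where
\[
\varpi\lesssim Av+\tau\Big(A\Omega^2(a+\gamma)+A+A(1+\nu)v+A^2v^2+Av|\dot X|\Big).
\]
Consequently,
\[
\int_t^{t+\tau}\varpi\lesssim A\gamma+A^7(a+\gamma)+A^2\gamma^2+A\gamma a\lesssim A^{-14}.
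\]
Let $\kappa^2=\tau^2\Gamma(t,y)$. Then $\kappa\geq A$, and all eigenvalues of $\tau^2\nabla S(t,y)$ lie in $[-A^7,A^7]$. By diagonalizing this matrix we find $|e^{\varsigma\mathbb K}|\le A^4e^{\kappa\varsigma}$ for $\varsigma\in[0,1]$. Duhamel's formula and Gronwall's lemma now give
\[
\big|Y(t+\tau)-e^{\mathbb K}Y(t)\big|\lesssim A^{-6}e^\kappa|Y(t)| .
\]

Suppose that the initial velocities differ by $\alpha\mathbf e$, where $\mathbf e=\mathbf e(y)$ is a unit eigenvector for $\Gamma(t,y)$. Then $Y(t)=(0,\tau\alpha\mathbf e)$, and the first component of $e^{\mathbb K}Y(t)$ has length $\tau|\alpha|\kappa^{-1}\sinh\kappa$. As $\kappa\le A^{7/2}$, we obtain
\[
2a\ge|z(t+\tau)|\ge A^{-4}e^A\,\tau|\alpha| .
\]
So, for each $y$, the slow initial velocities meet every line parallel to $\mathbf e(y)$ in a set of diameter at most $\eta^{-C}e^{-A}$. They also lie in the ball of radius $a/\tau+\tau\|F\|_{L^\infty}\le\eta^{-C}$. By Fubini's theorem, the slow initial data have measure at most $\eta^{-C}e^{-A}$. This is negligible, because $A$ is a positive power of $1/\eta$. By Lemma \ref{lem:L2} and the Cauchy-Schwarz inequality, their mass is negligible as well.
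\end{proof}

\subsection{Estimate of the commutator}
Let $\cC[Z](t)=\int_{B_{1/L}}\mathfrak c[Z](t,x)\diff x$.

\begin{lem}\label{lem:comm}
We have
\begin{multline*}
\int_0^{T'}\cC[F]\lesssim A^{-2}\int_0^{T'}(g^2+I)+\Big(A^{56}(1+\nu)^2+\frac{A^2}\delta\Big)\int_0^{T'+1}h\\+A^2\sum_{t\in\{0,T'\}}\sqrt{R(t)h(t)} .
\end{multline*}
\end{lem}
\begin{proof}
For a field $Z$ which does not depend on time, we claim that
\begin{equation}\label{eq:C}
|\cC[Z]|\le A\|Z\|\min\big\{R,\ \delta\sqrt{RI}\big\},\qquad\Big|\frac{\diff}{\diff t}\cC[Z]\Big|\le A\|Z\|\,\frac{Rv}\delta .
\end{equation}
Indeed, the inner integral in $\mathfrak c[Z]$ is at most $2\delta\Lambda\|Z\|\varrho$. The first bound follows from \eqref{eq:p} and the Cauchy-Schwarz inequality. By the continuity equation, the time derivative of the inner integral is $O(\|Z\|\,\widetilde\theta\ast|J|)$, and $\varrho|\p_tp|\lesssim\Lambda\delta^{-2}\,\widetilde\theta\ast|J|$. The second bound then follows from \eqref{eq:p} and \eqref{eq:loc}.

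We cut the time axis with the clock $\Theta(t)=\gamma^{-1}\int_0^tv$. For $i=0,1,\dots$ let
\[
\chi_i=(1-|\Theta-i|)_+,\qquad\cI_i=\{t\in[0,T'+1]:\ |\Theta(t)-i|\le2\}.
\]
Then $\sum_i\chi_i=1$, $|\dot\chi_i|\le v/\gamma$, and each time lies in at most five intervals $\cI_i$. Since $\int_{\cI_i}v\le4\gamma$, Lemma \ref{lem:split} applies on $\cI_i$. We bound from above the three terms which make up $\int_0^{T'}\chi_i\,\cC[F]$. The lemma then follows by summing over $i$.

\underline{Term $\p_tG$.} We integrate by parts in time and use \eqref{eq:GE}, \eqref{eq:C} and $Rv^2=h$. This gives
\[
\Big|\int_0^{T'}\chi_i\,\cC[\p_tG]\Big|\le A^2\Big(\frac1\delta+\frac1\gamma\Big)\int_{\cI_i}h+A^2\sum_{t\in\{0,T'\}}\chi_i\sqrt{Rh}.
\]

\underline{Term $E$.} The same bounds give
\[
|\cC[E]|\le A^2\big(\delta I+\delta(1+\nu)\sqrt{Ih}+h\big)\le A^{-2}I+2A^2(1+\nu)^2h .
\]

\underline{Term $S$ when $\delta\Omega\le A^{-5}$.} By \eqref{eq:S}, \eqref{eq:Om} and \eqref{eq:C},
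\[
|\cC[S]|\le A^2\,\delta\Omega\,\sqrt{R\Omega^2I}\le A^{-2}(g^2+I).
\]

\underline{Term $S$ when $\delta\Omega>A^{-5}$.} Now $\Omega\ge A^{27}\bar\nu$. Let $\tau=A^3/\Omega\le1$. We call a time $t\le T'$ with $\chi_i(t)>0$ \emph{quiet} if
\[
\tau\int_{[t,t+\tau]\cap\cI_i}v^2\le\frac{\gamma^2}4 .
\]
By Chebyshev's inequality, the remaining times have measure at most $4\gamma^{-2}\tau^2\int_{\cI_i}v^2$. As $|\cC[S]|\le A^2R\Omega^2$, they contribute at most $CA^{56}\int_{\cI_i}h$.

Let $t$ be quiet. The clock advances by at most $\frac12$ on $[t,t+\tau]\cap\cI_i$. Hence $[t,t+\tau]\subset\cI_i$, and Lemma \ref{lem:unst} applies. For the Gaussian we have the identity
\[
\int\theta(x-y)\,\rho(y)\,(y-x)\diff y=\delta^2\nabla\rho_\delta(x).
\]
Thus a Taylor expansion of $S$ and \eqref{eq:p} give, on $B_{1/L}$,
\[
\mathfrak c[S]=\delta^2\varrho\ p\cdot\nabla S\,p+O\big(\Lambda^3\delta A\Omega^2\varrho\big)\le C\Lambda^2\varrho\,\big(\Gamma_++A^{-4}\Omega^2\big).
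\]
If $\Gamma(t,x)>2A^{-4}\Omega^2$, then $B_{\delta\Lambda}(x)\subset\cU_t$ by \eqref{eq:S}. At such points $\varrho\le\theta\ast(\rho\mathbf 1_{\cU_t})+2b$. Since $\Gamma\le A\Omega^2$, and $b\le A^{-5}$ for large $s$, Lemma \ref{lem:unst} and \eqref{eq:Om} yield
\[
\cC[S](t)\lesssim\Lambda^2\Omega^2\Big(A^{-4}R+A\int_{\cU_t}\rho+Ab\Big)\lesssim\Lambda^2A^{-4}R\,\Omega^2\le A^{-2}g^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We average the inequality of Lemma \ref{lem:comm} over the center $x_0$ and divide by $T'|B_{1/L}|$. By \eqref{eq:means} and $L^{2d}\le A$,
\[
\fint\mathfrak c[F]\lesssim\frac1A\fint\big(1+|\Delta r|^2+\varrho|p|^2\big)+\frac{A^{57}(1+\nu)^2+A^3\delta^{-1}}{\nu^2}+\frac{A^3}\nu .
\]
We insert this in Lemma \ref{lem:red} and absorb the first term on the left. Since $\delta_0^{-1}\le A^{32}(1+\nu)$, we find
\begin{equation}\label{eq:final}
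\fint\big(|\Delta r|^2+\varrho|p|^2\big)\le A^{65}\,(1+\nu^{-2})\,(\delta_0/\delta)^2,\qquad\eta^{N_0}\le\delta\le\delta_0 .
\end{equation}
Put $c_d=34\,c_1(d+2)$, so that $A^{34}=\eta^{-c_d/s}$. The choice $\delta=\delta_0$ proves the first claim.

By \eqref{eq:final} and the Cauchy-Schwarz inequality,
\[
\eta^2\fint|\nabla\rho_\delta|\lesssim A^{33}(\eps+\eta)\,\delta_0/\delta .
\]
Hence $\eta^2\fint|\rho_{2\delta}-\rho_\delta|$ and $\eta^2\fint|\rho_{\delta_0}-\omega\ast\rho_{\delta_0}|$ are both $O(A^{33}(\eps+\eta))$. If $\eps\ge\eta^{d+3}$ and $N_0$ is large, Lemma \ref{lem:L2} gives $\eta^2\fint|\rho-\rho_\delta|\le\eta$ for $\delta\le2\eta^{N_0}$. We sum over the $O(\Lambda)$ dyadic scales in between and use
\[
\fint|\rho-r|\le2\fint|\rho-\rho_{\delta_0}|+\fint|\rho_{\delta_0}-\omega\ast\rho_{\delta_0}| .
\]
In the original variables, this is the second claim.
\end{proof}

\section{Compactness and the proof of Theorem \ref{thm:main}}\label{sec:proof}

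We return to the variables of \eqref{eq:V}. In this section $\|\cdot\|_2$ is the norm of $L^2((0,T)\times\Td)$. For $k\in2\pi\mathbb Z^d$ and $\ell>0$, let $a_k=\int_0^T|k|^4|\widehat r(t,k)|^2\diff t$ and
\[
Y(\ell)=\sum_k\frac{a_k}{1+|\ell k|^2},\qquad Z(\ell)=-\ell\,Y'(\ell)=\sum_k\frac{2|\ell k|^2\,a_k}{(1+|\ell k|^2)^2}.
\]
Thus $Y$ measures $\Delta r$ at all scales above $\ell$, while $Z$ measures it near the scale $\ell$. It is essential in the next lemma that $\beta$ does not depend on $\omega$.

\begin{lem}\label{lem:hole}
Assume that $\eps\le\eta^{1/2}$ and $\|\Delta r\|_2\lesssim\eta^{-1/2}$. Let $\ell_*=\eta^{1/(d+6)}$. There is $\beta\in(0,1]$, depending only on $d$, such that
\[
Y(\ell)\le C+(\ell_*/\ell)^\beta\,\|\Delta r\|_2^2\qquad\text{for }\ell_*\le\ell\le1 .
\]
\end{lem}
\begin{proof}
Let $\vartheta$ be the multiple of $\jb{x}^{-d-3}$ with integral $1$. Each of its derivatives is bounded by a multiple of $\vartheta$. It is a mixture of Gaussians, so $\widehat\vartheta>0$. Moreover, $\widehat\vartheta$ decreases rapidly and $1-\widehat\vartheta(k)\le C_d|k|^2$. We put
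\[
\bar r=\vartheta_\ell\ast r,\qquad r'=r-\bar r,\qquad u=\nabla\log\bar r .
\]
Since $r\ge0$, we have $|D^mu|\le C_d\ell^{-1-m}$ for $m\le2$. Also $\bar r\gtrsim\ell^3$, which gives $|\p_tu|\lesssim\ell^{-d-5}\|j(t)\|_{L^1}$. By Plancherel's theorem,
\begin{equation}\label{eq:pl}
\|r'\|_2^2\le C_d\ell^4Y,\qquad\|\nabla r'\|_2^2\le C_d\ell^2Z,\qquad\|\nabla\Delta\bar r\|_2^2\le C_d\ell^{-2}Z .
\end{equation}

We test the second equation of \eqref{eq:mom} with $u$ and use \eqref{eq:force}. By Proposition \ref{prop:unif}, the terms $\eps^2\p_tj$ and $\DIV\Pi$ and the error in \eqref{eq:force} contribute at most
\[
C\big(\eps^2\ell^{-d-5}+\eps\ell^{-2}+\eta^{1/2}\ell^{-3}\big)\lesssim1 .
\]
The term with $V$ is bounded as well, because $\|ru\|_2\le\|\nabla\bar r\|_2+C\ell^{-1}\|r'\|_2\lesssim1$. Finally, $-j\cdot u\le\rho|u|^2+|j|^2/\rho$. Therefore
\[
\iint\Delta r\,\DIV(ru)\le\iint\rho\,\zeta+C,\qquad\zeta=\DIV u+|u|^2=\frac{\Delta\bar r}{\bar r}.
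\]
Now $\int\bar r\zeta=0$ and $|\int(\rho-r)\zeta|\lesssim\eta\ell^{-3}$. By \eqref{eq:pl}, the right-hand side is at most $C(1+\sqrt Y)$.

Since $\bar ru=\nabla\bar r$, the left-hand side equals
\[
\sum_k\widehat\vartheta(\ell k)\,a_k-\iint r'u\cdot\nabla\Delta\bar r+\iint\Delta r'\,\DIV(r'u).
\]
By \eqref{eq:stress} and \eqref{eq:pl}, the two integrals are at most $C_d(\sqrt{YZ}+Z)$ in absolute value. Also $Y\le C_d\big(\sum_k\widehat\vartheta(\ell k)a_k+Z\big)$. Young's inequality now gives
\[
Y\le\beta^{-1}Z+C_1,
\]
with $\beta=\beta(d)\in(0,1]$ and $C_1$ independent of $\ell,\eps,\eta$. This says that $\ell^\beta(Y(\ell)-C_1)$ is nonincreasing on $[\ell_*,1]$. We conclude because $Y(\ell_*)\le\|\Delta r\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma=\beta/(4(d+6))$. Choose $s_0$ so large that Proposition \ref{prop:key} applies and $c_d/s_0\le\sigma$.

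\underline{Compactness.} Proposition \ref{prop:key} gives $\|\Delta r_n\|_2\lesssim\eta_n^{-\sigma-c_d/s}$. We increase $s_0$ so that $c_d/s_0\le\sigma/2$. Then $\|\Delta r_n\|_2^2\lesssim\eta_n^{-3\sigma}$, while $\ell_*^\beta=\eta_n^{4\sigma}$. By Lemma \ref{lem:hole},
\begin{equation}\label{eq:Ylim}
\limsup_{n\to\infty}Y_n(\ell)\le C\qquad\text{for every }\ell\in(0,1].
\end{equation}
The sequence $r_n$ is bounded in $L^\infty(0,T;H^1)$, and $\p_tr_n$ is bounded in $L^2(0,T;W^{-1,1})$. By the Aubin-Lions lemma, a subsequence converges in $C([0,T];L^2)$ to some nonnegative $\rho\in L^\infty(0,T;H^1)$. The frequencies $|k|>1/\ell$ contribute at most $2\ell^2Y_n(\ell)$ to $\|\nabla r_n\|_2^2$. Hence \eqref{eq:Ylim} implies that $r_n\to\rho$ in $L^2(0,T;H^1)$. Using Fatou's lemma in \eqref{eq:Ylim} and letting $\ell\to0$, we also get $\rho\in L^2(0,T;H^2)$.

By (A) and (D), the sequences $\rho_n$ and $j_n$ are uniformly integrable. So $\rho_n\rightharpoonup\rho$, $f_n\rightharpoonup\rho M$ and, along a further subsequence, $j_n\rightharpoonup j$ in $L^1$. If $\eps_n\ge\eta_n^{d+3}$, Proposition \ref{prop:key} shows that $\rho_n-r_n\to0$ in $L^1$. Then $f_n\to\rho M$ strongly by (D).

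\underline{The equation.} The continuity equation passes to the limit. Test the second equation of \eqref{eq:mom} with a fixed $u\in C_c^\infty((0,T)\times\Td)$. The terms $\eps_n^2\p_tj_n$ and $\DIV\Pi_n$ and the error in \eqref{eq:force} tend to zero. By \eqref{eq:stress} and the strong convergence in $L^2(0,T;H^1)$,
\[
\iint\Delta r_n\,\DIV(r_nu)\to\iint\Delta\rho\,\DIV(\rho u).
\]
Since $V_n\rightharpoonup\nabla U'(\rho)$ in $L^2$, we obtain \eqref{eq:weak}.

\underline{The energy inequality.} The logarithmic mean of two numbers is at most their arithmetic mean. So the Cauchy-Schwarz inequality gives, for any bounded field $u$,
\[
(J\cdot u)^2\le\mathcal D\int(\xi\cdot u)^2\,\frac{f+\rho M}2\diff\xi=\mathcal D\,\Big(\rho|u|^2+\frac12\,\Pi:u\otimes u\Big).
\]
It follows that $\eps^{-2}\mathcal D\ge2j\cdot u-\rho|u|^2-\frac12\Pi:u\otimes u$. We insert this in \eqref{eq:H}, pass to the limit, and take the supremum over $u$. By Jensen's inequality, $\iint f_n\log(f_n/M)\ge\int r_n\log r_n$, and hence $\mathcal E[\rho(t)]\le\liminf\mathcal F[f_n(t)]$. This proves \eqref{eq:EI}.
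\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:L2}}\label{app}

Both $1/\eps$ and $\|F\|_{L^\infty}$ are at most $\eta^{-C}$. So velocities change by at most $\eta^{-C}$ along characteristics on $[0,T]$. The flow preserves the Lebesgue measure, and Duhamel's formula gives
\begin{equation}\label{eq:duh}
\|\jb{\xi}^df(t)\|_{L^2}\le\eta^{-C}\Big(1+\int_0^t\|\rho(t')\|_{L^2}\diff t'\Big).
\end{equation}
Since $\|\rho\|_{L^2}\lesssim\|\jb{\xi}^df\|_{L^2}$, Gronwall's lemma shows that $\mathcal N=\|\rho\|_{L^2((0,T)\times\Td)}$ is finite.

We use the averaging lemma of DiPerna and Lions \cite{DL} in its periodic form: if $\p_tw+\xi\cdot\nabla_xw=w_0+\DIV_\xi w_1$ on $\R\times\Td\times\R^d$ and $\psi\in C_c^\infty(\R^d)$, then
\[
\Big\|\int w\,\psi\diff\xi\Big\|_{L^2_tH_x^{1/4}}\le C_\psi\big(\|w\|_{L^2}+\|w_0\|_{L^2}+\|w_1\|_{L^2}\big).
\]
By Galilean invariance, $C_\psi$ is the same for all translates of $\psi$. After multiplying $w$ by a cutoff in $\xi$, the norms on the right may be restricted to a unit neighborhood of the support of $\psi$.

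In the time variable $t/\eps$, the function $f$ solves such an equation with $w_0=(\rho M-f)/\eps$ and $w_1=-Ff$. We extend it to all times by free transport multiplied by a decaying exponential. We apply the lemma to a partition of unity made of the integer translates of one function $\psi$. Summing with the weight $\jb{\xi}^d$ and using \eqref{eq:duh}, we obtain
\begin{equation}\label{eq:av}
\|\rho\|_{L^2(0,T;H^{1/4})}\le\eta^{-C}(1+\mathcal N).
\end{equation}
Each Fourier coefficient of $\rho$ is bounded by the mass. Hence, for every $K\ge1$,
\[
\mathcal N\le CK^{d/2}+K^{-1/4}\eta^{-C}(1+\mathcal N).
\]
Taking $K$ to be a large power of $1/\eta$, we find $\mathcal N\le\eta^{-C}$. The lemma now follows from \eqref{eq:duh} and \eqref{eq:av}. \qed

\end{document}
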